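\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{frontmatter}

\title{Sharp Stability Thresholds for Dark and Antidark Solitons in Media with an Arbitrary Saturation Index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the orbital stability of subsonic solitary waves on a constant background for the Schr\"odinger equation with nonlinearity $(1+|A|^2)^{-\alpha}$, for every $\alpha>0$. Black solitons are stable on all backgrounds if and only if $\alpha$ does not exceed a critical index between $1/4$ and $1/3$. Above it they have a single threshold intensity. For $\alpha\le2$, all grey solitons are stable below that intensity. Beyond it, for $\alpha\le3/2$ and $\alpha=2$, exactly one critical velocity separates unstable from stable waves, a property that can fail for $\alpha>2$. Antidark solitons occur only for $\alpha>2$ and are always stable. All proofs are analytical.
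\end{abstract}

\end{frontmatter}

\section{Introduction}

Nonlinear Schr\"odinger equations govern wave envelopes in optics, plasmas and quantum fluids. In defocusing media their basic coherent structures are dark solitons, which are localized dips travelling on a uniform background~\cite{KL}. At high intensity the response of a real material saturates, and a standard model is
\begin{equation}
i\frac{\partial A}{\partial z}+\frac12\frac{\partial^2A}{\partial x^2}+\frac{\sigma A}{(1+|A|^2)^{\alpha}}=0,\qquad \sigma>0,\quad\alpha>0. \label{NLS}
\end{equation}
The saturation indices $\alpha=1$ and $\alpha=2$ describe non-centrosymmetric and centrosymmetric photorefractive crystals, respectively.

For $\alpha=2$, Calvo, Belmonte-Beitia and P\'erez-Garc\'{\i}a~\cite{CBP} gave the solitons in closed form; see also the earlier work~\cite{KrL}. They excluded hump-like (antidark) waves, stated that all black solitons are stable, and left the stability of grey solitons open.

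Stability is decided by the slope of the momentum as a function of the velocity. This criterion~\cite{KK,Bar,PKA} was made rigorous by Lin~\cite{Lin}, Di Menza and Gallo~\cite{DG}, and Chiron~\cite{C13}. The remaining difficulty is to find the sign of the slope. For saturable media it has been evaluated in particular models, mostly numerically~\cite{KK,PKA,DG,KA,FC,C12}, and recently for black solitons with $\alpha=3$~\cite{LQ26}. Those studies already found that slow solitons can be unstable under strong saturation, contrary to the statement in~\cite{CBP}. For general nonlinearities, stability is known near the speed of sound and for sets of energy minimizers~\cite{C12,Ber}. A unique critical velocity was obtained from explicit formulae for a quasilinear cubic model in~\cite{LQ24}, and a condition for small antidark solitons to exist appears in~\cite{KAL}. We know of no analytical determination of the sign along whole branches of Eq.~(\ref{NLS}) for general $\alpha$, or even for $\alpha=1$.

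Let $r=u_\infty^2$ be the background intensity and $u_0^2$ the intensity at the centre of the wave. We call
\[
\eta_0=\frac{u_\infty^2-u_0^2}{1+u_\infty^2}
\]
the \emph{contrast}. Throughout, solitons are subsonic and stability means orbital stability in the energy space.

\medskip\noindent\textbf{Theorem.} {\it There exist $\alpha_*\in(1/4,1/3)$ and a function $r_*(\alpha)>0$, infinite for $\alpha\le\alpha_*$ and finite and strictly decreasing for $\alpha>\alpha_*$, with the following properties. Put $m_*=r_*/(1+r_*)$, with $m_*=1$ if $r_*=\infty$.
\begin{itemize}
\item[(a)] Antidark solitons exist if and only if $\alpha>2$ and $r>2/(\alpha-2)$. All of them are stable.
\item[(b)] The black soliton is stable if $r<r_*$ and unstable if $r>r_*$.
\item[(c)] For $\alpha\le2$, every grey soliton with $\eta_0<m_*$ is stable. In particular, all dark solitons are stable when $r<r_*$. For $\alpha\ge2$, every grey soliton with $\eta_0>m_*$ is unstable.
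\item[(d)] At fixed contrast, the stability of dark solitons changes at most once as $u_0$ increases. It can only be gained if $\alpha<2$ and only be lost if $\alpha>2$.
\item[(e)] Let $\alpha\le3/2$ or $\alpha=2$, and let $r>r_*$. There is exactly one critical velocity between zero and the speed of sound. Slower solitons are unstable and faster ones are stable.
\item[(f)] If $2<\alpha\le12/5$ and $r$ is slightly larger than $3/(\alpha-2)$, the slowest and the fastest dark solitons are unstable, while some intermediate ones are stable.
\end{itemize}}
\medskip

The threshold $m_*$ is the unique zero, when there is one, of the explicit function~(\ref{j}). We do not decide whether (e) also holds for $3/2<\alpha<2$.

Section 2 reduces the slope of the momentum to a convenient integral. Section 3 lists the solitary waves. Section 4 treats antidark solitons, and Section 5 treats black and grey ones.

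\section{Solitary Waves and the Slope of the Momentum}

By Galilean invariance we may take the background at rest. Set
\[
A=\sqrt{1+r}\;e^{i\beta z/\alpha}\psi(X,T),\qquad X=2\sqrt\beta\,x,\quad T=2\beta z,\quad \beta=\frac{\alpha\sigma}{(1+r)^{\alpha}},
\]
and let $m=r/(1+r)$ and $\eta=m-|\psi|^2$. Equation~(\ref{NLS}) becomes
\begin{equation}
i\psi_T+\psi_{XX}+F'(\eta)\psi=0,\qquad F(\eta)=\frac1{2\alpha}\int_0^\eta\left[(1-s)^{-\alpha}-1\right]ds. \label{psi}
\end{equation}
Its speed of sound is $\sqrt m$. For $\eta<1$, Taylor's formula gives $F=\eta^2h/4$, where
\begin{equation}
h(\eta)=2\int_0^1\frac{(1-t)\,dt}{(1-t\eta)^{\alpha+1}}. \label{h}
\end{equation}
We put $H=1/h$. This function is analytic and independent of $r$, with $H>0$, $H'<0$ and $H(0)=1$.

Consider a wave $\psi=U(X-cT)$ with $c\ge0$ and $g:=c^2<m$. Its phase $\phi$ and intensity obey
\begin{equation}
\phi'=-\frac{c\,\eta}{2(m-\eta)},\qquad (\eta')^2=\eta^2(G-g)=\eta^2h\Delta, \label{TW}
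\end{equation}
where
\[
G(\eta)=(m-\eta)h(\eta),\qquad \Delta(\eta)=m-\eta-gH(\eta).
\]
Up to translation and phase, nonconstant finite-energy waves correspond to the simple zeros $\eta_0\le m$ of $\Delta$ such that $\Delta>0$ between $0$ and $\eta_0$~\cite{C12}. This zero is the contrast. The wave is black if $\eta_0=m$, grey if $0<\eta_0<m$, and antidark if $\eta_0<0$. For $c>0$ its momentum is
\begin{equation}
P=-\int_{\mathbb R}\eta\,\phi'\,dX=c\int_0^{\eta_0}\frac{\eta\,d\eta}{(m-\eta)\sqrt{G-c^2}}. \label{P}
\end{equation}

Orbital stability is understood modulo translations and constant phases, for the distance
\[
\|\psi_X-\tilde\psi_X\|_{L^2}+\big\||\psi|-|\tilde\psi|\big\|_{L^2}+|\psi(0)-\tilde\psi(0)|.
\]
We use the following published result. It applies because $F$ is smooth, $F>0$ for $\eta\ne0$, and $F''(0)>0$.

\medskip\noindent\textbf{Slope criterion}~\cite{Lin,DG,C13}. {\it Let $Q=dP/dc$. A wave with $0<c<\sqrt m$ is stable if $Q<0$ and unstable if $Q>0$. The same holds for the black soliton, with $Q$ replaced by its limit as $c\to0$.}
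\medskip

To differentiate~(\ref{P}), write it as half the integral over a thin complex loop that starts at $0$, encircles $\eta_0$ but not $m$, and returns to $0$. The loop can be kept fixed under small changes of $c$. Since $\partial_c[c(G-c^2)^{-1/2}]=G(G-c^2)^{-3/2}$, the pole at $m$ cancels and
\begin{equation}
Q={\rm f.p.}\!\int_0^{\eta_0}\frac{\eta h\,d\eta}{(G-g)^{3/2}}={\rm f.p.}\!\int_0^{\eta_0}\frac{\eta\sqrt H\,d\eta}{\Delta^{3/2}}. \label{Q}
\end{equation}
Here f.p.\ denotes Hadamard's finite part, which equals half the loop integral.

Denote divided differences by square brackets, and let
\[
S(\eta,\eta_0)=-H[\eta,\eta_0],\qquad S_0(\eta)=S(0,\eta)=\frac{1-H(\eta)}{\eta}.
\]
Then $\Delta=(\eta_0-\eta)\{1-gS(\eta,\eta_0)\}$. Substitute $\eta=t\eta_0$ in~(\ref{Q}) and use ${\rm f.p.}\int_0^1t(1-t)^{-3/2}dt=-4$. We find
\[
Q=|\eta_0|^{1/2}H(\eta_0)^{1/2}\,|1+gH'(\eta_0)|^{-3/2}\,J(\eta_0,g),
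\]
where
\begin{gather}
J(\eta_0,g)=-4+\int_0^1\frac{t\,\{\Phi(t)-1\}}{(1-t)^{3/2}}\,dt, \label{J}\\
\Phi(t)=\left(\frac{H(t\eta_0)}{H(\eta_0)}\right)^{1/2}R(t)^{3/2},\qquad R(t)=\frac{1-gS(\eta_0,\eta_0)}{1-gS(t\eta_0,\eta_0)}>0. \label{Phi}
\end{gather}
The integral converges and is continuous down to $g=0$. Thus \emph{a soliton is stable if $J<0$ and unstable if $J>0$}. At $g=0$ this is equivalent to the known formula for the slope at zero velocity; see~\cite{C13,LQ26}.

Three elementary identities will be used repeatedly:
\begin{gather}
\frac{\partial R}{\partial g}=\frac{S(t\eta_0,\eta_0)-S(\eta_0,\eta_0)}{\{1-gS(t\eta_0,\eta_0)\}^2}\quad\text{at fixed }\eta_0, \label{Rg}\\
R(t)=\frac{H[0,\eta_0,\eta_0]}{t\,H[0,t\eta_0,\eta_0]}\quad\text{if }g=\frac1{S_0(\eta_0)},\ \alpha\ne2, \label{Rs}\\
\int_0^1\frac{t\,(t^{-3/2}-1)}{(1-t)^{3/2}}\,dt=\left[\frac{2(\sqrt t-1)}{\sqrt{1-t}}-2\sqrt{1-t}\right]_0^1=4. \label{null}
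\end{gather}

\section{Qualitative Analysis}

Put $\kappa=\alpha+1$. The identity $(1-\eta)F'=(\alpha-1)F+\eta/2$ gives the Riccati equation
\begin{equation}
\eta(1-\eta)H'=H(2-\kappa\eta-2H), \label{Ric}
\end{equation}
and~(\ref{h}) gives $H'(0)=-\kappa/3$ and $H''(0)=\kappa(\alpha-2)/18$.

For $\alpha=2$ we have $H=1-\eta$. For $\alpha\ne2$, suppose that $H''$ vanishes somewhere, and let $L=l_0+l_1(1-\eta)$ be the tangent there. Then $F\,(L-H)=LF-\eta^2/4$ has at least five zeros, counted with multiplicity. By Rolle's theorem its third derivative,
\[
\tfrac12(1-\eta)^{-\alpha-2}\{\kappa l_0+(\alpha-2)l_1(1-\eta)\},
\]
has at least two. This forces $L\equiv0$, contradicting $H>0$. Therefore
\begin{equation}
{\rm sign}\,H''={\rm sign}(\alpha-2)\quad\text{on }(-\infty,1). \label{conv}
\end{equation}
In particular, $S$ is strictly increasing in each argument for $\alpha<2$ and strictly decreasing for $\alpha>2$.

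By~(\ref{conv}), $\Delta$ is convex or concave. For $0<g<m$ we have $\Delta(0)>0>\Delta(m)$, so $\Delta$ has exactly one zero in $(0,m)$, and it is simple. For $g=0$ the zero is $m$. Hence there is exactly one dark soliton at each subsonic velocity.

To find the negative zeros, write
\begin{equation}
\Delta=m-g-\eta\{1-gS_0(\eta)\}. \label{D0}
\end{equation}
If $\alpha\le2$, then $S_0\le\kappa/3\le1$ for $\eta<0$, and there are none. If $\alpha>2$, then $S_0$ increases to $\alpha/2$ as $\eta\to-\infty$, because $F\sim|\eta|/(2\alpha)$. A negative zero thus exists exactly when $g>2/\alpha$. It is unique and simple by concavity. Antidark solitons therefore occupy the range $2/\alpha<c^2<m$, which proves the existence statement in (a).

\section{Antidark Solitary Waves}

Let $\alpha>2$. Differentiating~(\ref{Ric}) three times gives
\begin{equation}
\eta(1-\eta)H''''+\{1+4H+(\alpha-5)\eta\}H'''=3(1-\alpha-4H')H''. \label{H4}
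\end{equation}
For $\eta\le0$ we have $-H'\ge\kappa/3$, so the right-hand side is positive. In particular $H'''(0)>0$. If $H'''$ had a negative zero, then $H''''\ge0$ at the largest one, and the left-hand side would be nonpositive there. Hence
\begin{equation}
H'''>0\quad\text{on }(-\infty,0]. \label{H3}
\end{equation}

Take an antidark soliton and $0<t<1$. By~(\ref{conv}) and~(\ref{D0}),
\[
S(\eta_0,\eta_0)>S(t\eta_0,\eta_0)>S_0(\eta_0)>1/g.
\]
According to~(\ref{Rg}), lowering $g$ to $1/S_0(\eta_0)$ increases $R(t)$. Since $t\eta_0>\eta_0$, Eqs.~(\ref{Rs}) and~(\ref{H3}) then give $R(t)<1/t$. Also $H(t\eta_0)<H(\eta_0)$. Thus $\Phi(t)<t^{-3/2}$, and~(\ref{null}) yields $J<0$. This completes the proof of (a).

\section{Dark Solitary Waves}

\subsection{Black Solitary Waves}

Here $g=0$ and $\eta_0=m$, so $J$ reduces to
\begin{equation}
j_\alpha(m)=-4+\int_0^1\frac{t}{(1-t)^{3/2}}\left(\sqrt{\frac{h(m)}{h(tm)}}-1\right)dt,\qquad j_\alpha(0)=-4. \label{j}
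\end{equation}
For $0<\eta<1$ we have $h=\sum_{n\ge0}c_n\eta^n$ with $c_n=\prod_{i=1}^n\frac{\alpha+i}{2+i}$. We apply the classical monotonicity argument for quotients of power series~\cite{BK}. The function $\mu=\eta h'/h$ is the mean of $n$ for the weights $c_n\eta^n/h$, and
\[
\eta\,\partial_\eta\mu={\rm Var}(n)>0,\qquad \partial_\alpha\mu={\rm Cov}\Big(n,\sum_{i=1}^n\frac1{\alpha+i}\Big)>0.
\]
Since $\ln\{h(m)/h(tm)\}=\int_t^1\mu(sm)\,ds/s$, the function $j_\alpha(m)$ is strictly increasing in both $m$ and $\alpha$.

Consequently $j_\alpha$ has a zero $m_*\in(0,1)$, necessarily unique, exactly when its limit $j_\alpha(1)$ is positive. This zero decreases strictly with $\alpha$. Otherwise $j_\alpha<0$ on $(0,1)$, and we set $m_*=1$. This proves (b), with $r_*=m_*/(1-m_*)$.

It remains to locate $\alpha_*$. For $\alpha<1$ and $y=1-t$,
\[
\frac{h(t)}{h(1)}=\frac{\alpha-y^{1-\alpha}+(1-\alpha)y}{\alpha(1-y)^2}.
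\]
The integrand of $j_\alpha(1)$ is therefore $O(y^{-1/2-\alpha})$. Hence $j_\alpha(1)$ is finite, continuous and strictly increasing for $0<\alpha<1/2$.

For $\alpha=1/3$, put $y=v^3$. The square root in~(\ref{j}) equals $(1+v+v^2)/\sqrt{1+2v}$, which exceeds $1+v^2/(1+v)$. Thus
\[
j_{1/3}(1)>-4+3\int_0^1\frac{1-v^3}{1+v}\,\frac{dv}{\sqrt v}>-4+3\int_0^1\frac{1-v}{\sqrt v}\,dv=0.
\]

For $\alpha=1/4$, put $y=v^4$ and $W=\sqrt{1+2v+3v^2}$. The square root equals $(1+v+v^2+v^3)/W$, so
\[
\tfrac14j_{1/4}(1)=-\frac12+\int_0^1\left(\frac{1+v+v^2}{W}-1\right)\frac{dv}{v^3}+I_0-I_1-I_2-I_3-I_4,
\]
where $I_n=\int_0^1v^n\,dv/W$. The displayed integral has the primitive $\{1-(1-v)W\}/(2v^2)$ and equals $1/2$. Integrating $(v^nW)'$ gives
\[
nI_{n-1}+(2n+1)I_n+3(n+1)I_{n+1}=\sqrt6-\delta_{n0}.
\]
Using this for $n=0,\dots,3$, we obtain
\[
\tfrac14j_{1/4}(1)=\frac{211I_0+35-70\sqrt6}{162}<0,\quad\text{as}\quad I_0=\frac1{\sqrt3}\ln\frac{4+3\sqrt2}{1+\sqrt3}<0.64.
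\]
Therefore $j_\alpha(1)$ vanishes at a single $\alpha_*\in(1/4,1/3)$, and $r_*$ is finite exactly for $\alpha>\alpha_*$.

\subsection{Grey Solitary Waves of Given Contrast}

Fix $\eta_0\in(0,1)$. Since $m=\eta_0+gH(\eta_0)$, the conditions $0\le g<m<1$ define an interval of values of $g$ that starts at $0$. On it,
\[
g=(1-\eta_0)h(\eta_0)\frac{u_0^2}{1+u_0^2}
\]
increases with $u_0$. By~(\ref{Rg}) and~(\ref{conv}),
\begin{equation}
{\rm sign}\,\partial_gJ(\eta_0,g)={\rm sign}(\alpha-2),\qquad J(\eta_0,0)=j_\alpha(\eta_0). \label{mono}
\end{equation}
This proves (d). It also gives $J\le j_\alpha(\eta_0)$ for $\alpha\le2$ and $J\ge j_\alpha(\eta_0)$ for $\alpha\ge2$. As $\eta_0\le m$, statement (c) follows.

For $\alpha=2$ the integral is elementary:
\[
J=\frac{(3\eta_0-1)\,{\rm arctanh}\sqrt{\eta_0}-3\sqrt{\eta_0}}{\sqrt{\eta_0(1-\eta_0)}}.
\]
The numerator changes sign between $0.879$ and $0.880$, so $7.26<r_*(2)<7.34$. The black and grey solitons of~\cite{CBP} are thus stable when
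\begin{equation}
\frac{1+u_\infty^2}{1+u_0^2}<1+r_*(2)\simeq8.3,
\end{equation}
and unstable when the inequality is reversed.

\subsection{Grey Solitary Waves on a Given Background}

We now fix $m$ and prove (e). For $\alpha\le2$ the function $G$ maps $[0,m]$ onto itself, with $G'=-h(1+GH')<0$. Define
\[
k(g)=\frac{\eta}{1+gH'(\eta)},\qquad \eta=G^{-1}(g),\quad 0\le g\le m,
\]
and set $k=0$ for $g>m$. Then $k$ is Lipschitz, and it is smooth and positive on $[0,m)$. Taking $G$ as the integration variable in~(\ref{Q}) gives
\[
Q(g)=\int_0^\infty\frac{k(g+s)-k(g)}{s^{3/2}}\,ds,
\]
a multiple of Marchaud's derivative of order $1/2$. Differentiating, and then integrating by parts, we get
\[
Q'(g)=\frac32\int_0^\infty\frac{k(g+s)-k(g)-sk'(g)}{s^{5/2}}\,ds.
\]
With $\lambda=k'(g)/k(g)$, these two formulae combine into
\begin{equation}
Q'-\frac32\lambda Q=\frac32\int_0^\infty\frac{(1-\lambda s)\,k(g+s)-k(g)}{s^{5/2}}\,ds. \label{key}
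\end{equation}

Suppose that $1/k$ is convex on $[0,m)$. It then lies above its tangents, so $1/k(g+s)\ge(1-\lambda s)/k(g)$. The integrand in~(\ref{key}) is therefore nonpositive, and it is negative for $s>m-g$. Hence \emph{$Q/k^{3/2}$ is strictly decreasing}. For $r>r_*$ we know that $Q(0)>0$. We also know that $Q<0$ for $g$ near $m$, where $\eta_0<m_*$. So (e) follows from the convexity of $1/k$.

For $\alpha=2$ we have $1/k=(1-g)^2/(m-g)$, which is convex. For $\alpha\le3/2$ we proceed in two steps.

\medskip\noindent\emph{Step 1: elimination of the background.} For $0<\eta<1$, put $y=1-\eta$ and let a dot denote $-y\,d/d\eta$. Introduce
\[
q=\frac y\eta,\quad a=\frac{\dot H}H,\quad \omega=1-a,\quad N=\frac{\dot a}{\omega},\quad b=3a-\alpha,\quad d=a-N.
\]
Then $\dot q=q(1+q)$, and~(\ref{Ric}) gives $a=\kappa-2S_0$. Since $S_0'>0$ and $S_0(0)=\kappa/3$, we have $0<a<\kappa/3$ and $\dot a>0$. Moreover $\omega d=-y^2H''/H$. Consequently
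\begin{equation}
\omega>0,\qquad b<1,\qquad 0<N<a. \label{signs}
\end{equation}
Differentiating $2H=2-\eta(\kappa-a)$ gives
\begin{equation}
\omega N=a(1-\alpha+a)-q(\kappa-3a). \label{N}
\end{equation}
An equivalent form is $(1+q)(\kappa-3a)=\omega(\kappa-a-N)$. Differentiating~(\ref{N}) and using this form, we find $\dot N=N(N+1-\alpha+2a+4q)-q(\kappa-a)$. We write this as
\begin{equation}
\dot N=N(\omega-q)+qa-\Lambda,\qquad \Lambda=\kappa q-NZ,\quad Z=N+b+5q. \label{Ndot}
\end{equation}
None of these quantities depends on $m$.

For $0<\eta\le m$, put $\theta=(m-\eta)/y\in[0,1)$, $D=1-\theta a$ and $\tau=(1-\theta)/D\in(0,1]$. Then
\[
g=\frac{\theta y}H,\qquad \frac1k=\frac D\eta,\qquad \dot\theta=1-\theta,\qquad \dot g=\frac{yD}{H}>0.
\]
With $\nu=-\dot D/D$ one finds $\nu=\tau a+(1-\tau)N$ and $\dot\tau=\tau(\nu-1)$. It follows that
\[
\frac{d}{dg}\frac1k=\frac{H(q-\nu)}{y\eta},\qquad \frac{d^2}{dg^2}\frac1k=\frac{H^2\,\Theta}{y^2\eta D},
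\]
where $\Theta=q(1+q)-\dot\nu+(q-\omega)(q-\nu)$. Inserting
\[
\dot\nu=\tau(\nu-1)d+\tau\omega N+(1-\tau)\dot N
\]
and~(\ref{Ndot}), we arrive at
\begin{equation}
\Theta=2q^2+(1-\tau)\Lambda+2\tau\omega d+\tau(1-\tau)d^2. \label{Theta}
\end{equation}
By~(\ref{signs}), it suffices to prove that $\Lambda>0$ on $(0,1)$.

\medskip\noindent\emph{Step 2: positivity of $\Lambda$.} Let $\Omega=NZ/q$, so that $\Lambda=q(\kappa-\Omega)$. As $\eta\to0$ we have $\dot a\to-H''(0)$ and $\omega\to(2-\alpha)/3$. Hence $N\to\kappa/6$ and $\Omega\to5\kappa/6<\kappa$.

Suppose that $\Omega$ reaches $\kappa$, and consider the smallest $\eta$ at which it does. At that point $\dot\Omega\le0$, $\Lambda=0$ and $Z=\kappa q/N>0$. Using~(\ref{Ndot}) and $\dot Z=\dot N+3\omega N+5q(1+q)$, we obtain
\[
\Xi:=\frac{Z\dot\Omega}{\Omega}=\frac{aqZ}{N}+(4\omega-a)N-ab+q(5-4a-2b-3N-5q).
\]
Put $\varepsilon=3-2\alpha\ge0$. Then $6a=3-\varepsilon+2b$, and~(\ref{N}) reads
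\begin{equation}
3\omega N=a(\varepsilon+b)-3(1-b)q<a(\varepsilon+b). \label{Nb}
\end{equation}
Substituting the equality in~(\ref{Nb}) gives
\begin{equation}
\Xi=\frac{aqZ}N+a\varepsilon+\frac{(\varepsilon-2b)N}3+q\left(\frac{2\varepsilon-b}3-3N-5q\right). \label{Xi}
\end{equation}

If $a\le1/2$, then $2b\le\varepsilon$ and $a\le\omega$, so~(\ref{Nb}) gives $3N<\varepsilon+b$. Since $a>N$, the first term of~(\ref{Xi}) exceeds $qZ$. Therefore
\[
\Xi>\tfrac23\,q\,(\varepsilon+b-3N)>0.
\]

If $a>1/2$, then $0<b<1$. The first term of~(\ref{Xi}) equals $aZ^2/\kappa$, which exceeds $Z^2/5$ because $\kappa\le5/2$. Therefore
\[
\Xi>\left\{\frac{(N+b)^2}5-\frac{2bN}3\right\}+\frac q3\,(2\varepsilon+5b-3N).
\]
The braces are positive because $(N+b)^2\ge4bN$. Furthermore,
\[
6\{\omega(2\varepsilon+5b)-a(\varepsilon+b)\}=3\varepsilon+3\varepsilon^2+12b(1-b)>0,
\]
so~(\ref{Nb}) gives $3N<2\varepsilon+5b$. Again $\Xi>0$.

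Both cases contradict $\dot\Omega\le0$. Hence $\Lambda>0$, the function $1/k$ is convex, and (e) is proved.

\subsection{Several Critical Velocities}

Let $\alpha>2$ and $m_c=3/\kappa=1/S_0(0)$, which corresponds to $r=3/(\alpha-2)$. On this background, a small contrast $\eta_0>0$ has $g=G(\eta_0)=m_c+O(\eta_0^2)$, and $g<m_c$ by~(\ref{D0}). Moreover,
\[
1-gS(t\eta_0,\eta_0)=\tfrac12m_cH''(0)\,\eta_0(1+t)+O(\eta_0^2)
\]
in $C^1[0,1]$. As $\eta_0\to0$ we thus have $\Phi\to\{2/(1+t)\}^{3/2}$ in $C^1[0,1]$, and
\[
J\to2^{3/2}\,{\rm f.p.}\!\int_0^1\frac{t\,dt}{(1-t^2)^{3/2}}=-2^{3/2}.
\]
Fix a velocity at which $J<0$. By continuity, the dark soliton with this velocity is stable for all $m$ close to $m_c$.

Now take $m$ slightly above $m_c$. The equation $mS_0(\eta_s)=1$ has a small positive root, and $H'''>0$ on $[0,\eta_s]$ because $H'''(0)>0$. By~(\ref{D0}), $\eta_0\to\eta_s$ as $g\uparrow m$. By~(\ref{Rs}), for $0<t<1$ the function $\Phi(t)$ then tends to a limit larger than $t^{-3/2}$. Since $\Phi\ge1$ for dark solitons with $\alpha>2$, Fatou's lemma and~(\ref{null}) give $\liminf J>0$. The fastest dark solitons are therefore unstable.

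Finally, for $2<\alpha\le12/5$,
\[
r_*(\alpha)<r_*(2)<7.5\le\frac3{\alpha-2}.
\]
So $J>0$ at $g=0$, and by continuity for all small $g$. This proves (f).

\section{Conclusions}

The stability of solitons on a background in saturable media can be determined without knowing their profiles. The sign of $H''$ singles out the centrosymmetric index $\alpha=2$. Below it, all dark solitons are stable up to the threshold of the black one. Above it, stable antidark waves appear, and a dark branch can be unstable at both ends. For both photorefractive models, $\alpha=1$ and $\alpha=2$, there is one threshold intensity and, above it, one critical velocity.

Some questions remain. We have not treated sonic waves, or waves lying exactly on a threshold, where $Q=0$. For $3/2<\alpha<2$, statements (b)--(d) hold, but Step 2 does not apply and we have not proved that the critical velocity on a given background is unique. For $\alpha>2$ we have not found the maximal number of critical velocities. Finally, identity~(\ref{key}) does not use the form of the nonlinearity beyond $G'<0$, so the convexity of $1/k$ can serve as a test in other defocusing media.

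\end{document}
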